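\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\textbf{The Helmholtz decomposition of vector fields with bounded mean oscillation under optimal boundary regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all moduli of continuity of the boundary normal that guarantee the Helmholtz decomposition of the space $vBMO$ of Giga and Gu. The critical modulus is $\pi/\log(1/r)$ in every dimension. We also give a necessary and sufficient condition for an individual bounded Lipschitz domain. The decomposition holds in every bounded convex planar domain, and it fails in some convex $C^1$ domains in each higher dimension.
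\end{abstract}

\section{Introduction}

Let $\Omega$ be a domain in $\R^n$, $n\ge2$, with boundary $\Gamma$ and exterior unit normal $\nn$. The Helmholtz decomposition writes a vector field as
\[
v=w+\nabla q,\qquad \operatorname{div}w=0\ \text{ in }\Omega,\qquad w\cdot\nn=0\ \text{ on }\Gamma .
\]
In $L^2$ it is the orthogonal sum of $G^2=\{\nabla q\in L^2(\Omega)\}$ and $L^2_\sigma=(G^2)^\perp$. We denote the projection onto $L^2_\sigma$ by $P$. For $1<p<\infty$, $P$ is bounded in $L^p$ if $\Omega$ is bounded and either smooth \cite{FM} or convex \cite{GS}. It is not bounded in $L^\infty$. Giga and Gu \cite{GG1,GG2} proposed a substitute for $L^\infty$, a space of $BMO$ fields whose normal component is controlled at the boundary. They proved its Helmholtz decomposition for bounded $C^3$ domains in \cite{GG3}. The aim of this paper is to find exactly how much boundary regularity that theorem needs.

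We begin with the spaces. Let $B_r(x)$ be an open ball, $\Omega_r(x)=\Omega\cap B_r(x)$, and $d(x)=\operatorname{dist}(x,\Gamma)$. The mean of $f$ over a set $D$ is written $f_D$ or $(f)_D$. Put
\[
[f]_{BMO}=\sup_{B\subset\Omega}\big(|f-f_B|\big)_B,\qquad
[f]_b=\sup_{z\in\Gamma,\ r>0}r^{-n}\int_{\Omega_r(z)}|f|\,dx,
\]
where $B$ runs over balls. Since $d$ is Lipschitz, the definition
\[
vBMO(\Omega)=\big\{v\in BMO(\Omega)^n \bigm| [\nabla d\cdot v]_b<\infty\big\}
\]
makes sense in any domain. As in \cite{GG5}, $vBMOL^2=vBMO\cap L^2$ carries the norm $[v]_{BMO}+[\nabla d\cdot v]_b+\|v\|_{L^2}$. In a bounded Lipschitz domain $vBMOL^2=vBMO$, and the last term of the norm is redundant. We study the topological direct sum
\begin{equation}\label{HD}
vBMOL^2=(vBMOL^2\cap L^2_\sigma)\oplus(vBMOL^2\cap G^2).
\end{equation}
By the closed graph theorem, \eqref{HD} holds if and only if $P$ maps $vBMOL^2$ into itself. For a bounded $C^3$ domain, \eqref{HD} is \cite[Theorem 1]{GG3}.

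A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. We call $\Omega$ a \emph{$C^{1,\omega}$ domain} if there is $r_0>0$ with the following two properties. First, each $z\in\Gamma$ can be moved to $0$ by a rigid motion so that
\begin{equation}\label{chart}
\Omega\cap B_{r_0}=\{x=(x',x_n)\in B_{r_0}\mid x_n>h(x')\},
\end{equation}
where $h\in C^1$, $h(0)=0$, $\nabla h(0)=0$ and $|\nabla h|\le1$. Second,
\[
|\nn(x)-\nn(y)|\le\omega(|x-y|)\qquad\text{for }x,y\in\Gamma,\ |x-y|<r_0 .
\]
No constant is allowed in front of $\omega$. Every bounded $C^1$ domain is a $C^{1,\omega}$ domain for some $\omega$. Our main result involves the condition
\begin{equation}\label{A}
\sup_{0<r<1}\ \omega(r)\int_r^1\exp\Big(\frac1\pi\int_r^s\omega(\tau)\frac{d\tau}{\tau}\Big)\frac{ds}{s}<\infty,
\end{equation}
which depends only on the values of $\omega$ near $0$.

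\begin{theorem}\label{M}
Let $n\ge2$ and let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] If \eqref{A} holds, then \eqref{HD} holds in every $C^{1,\omega}$ domain in $\R^n$, bounded or not. More precisely,
\begin{equation}\label{EST}
[Pv]_{BMO}+[\nabla d\cdot Pv]_b\le C(n,\omega,r_0)\big([v]_{BMO}+\|v\|_{L^2}\big)
\end{equation}
for all $v\in BMO(\Omega)^n\cap L^2$.
\item[(ii)] If \eqref{A} fails, there are a bounded $C^{1,\omega}$ domain in $\R^n$ and a bounded field $v$ with $Pv\notin BMO$. In particular, \eqref{HD} fails in this domain.
\end{enumerate}
\end{theorem}

Every Dini modulus satisfies \eqref{A}. If $\omega(r)=\alpha/\log(1/r)$ near $0$, then \eqref{A} asks that $L^{-1}\int_1^L(L/l)^{\alpha/\pi}\,dl$ be bounded as $L\to\infty$, which means $\alpha<\pi$. Thus the decomposition holds whenever
\[
\limsup_{r\to0}\ \omega(r)\log(1/r)<\pi,
\]
and it can fail for $\omega(r)=\pi/\log(1/r)$.

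For convex domains the answer is different, and it depends on the dimension.

\begin{theorem}[Convex domains]\label{CV}
\begin{enumerate}
\item[(i)] In every bounded convex domain in $\R^2$, \eqref{EST} holds with a constant depending on the domain. Hence \eqref{HD} holds.
\item[(ii)] Let $n\ge3$ and let $\omega$ be a modulus. If
\begin{equation}\label{L}
\sup_{0<r<1}\omega(r)\log(1/r)<\infty,
\end{equation}
then \eqref{EST} and \eqref{HD} hold in every convex $C^{1,\omega}$ domain in $\R^n$. If \eqref{L} fails, there are a bounded convex $C^{1,\omega}$ domain in $\R^n$ and a bounded field $v$ with $Pv\notin BMO$.
\end{enumerate}
\end{theorem}

Theorems \ref{M} and \ref{CV} concern classes of domains. For a single domain we have an exact criterion, which is analytic rather than geometric. Let $\Omega$ be a bounded Lipschitz domain and $E$ the fundamental solution of $-\Delta$. For $y\in\Omega$ and $e\in\R^n$ let
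\[
N_{y,e}(x)=e\cdot\nabla_yE(x-y)+H(x),
\]
where the harmonic function $H\in H^1(\Omega)$ is chosen so that $\partial N_{y,e}/\partial\nn=0$ weakly on $\Gamma$. This is the derivative of the Neumann function with respect to its pole. Put
\[
B^y=B_{d(y)/2}(y),\qquad \Lambda(y,e)=\int_{\Omega\setminus B^y}|\nabla N_{y,e}|\,dx .
\]

\begin{theorem}[Criterion for Lipschitz domains]\label{CR}
For a bounded Lipschitz domain in $\R^n$, $n\ge2$, the following are equivalent.
\begin{enumerate}
\item[(a)] The decomposition \eqref{HD} holds.
\item[(b)] $P$ is bounded from $L^\infty$ to $vBMO$.
\item[(c)] $\displaystyle\sup_{y\in\Omega}\frac1{|B^y|}\int_{B^y}\Lambda\big(y,\nabla d(x)\big)\,dx<\infty$.
\item[(d)] The estimate \eqref{EST} holds with some constant.
\end{enumerate}
\end{theorem}

We now compare these results with earlier work. After \cite{GG3}, Giga and Gu proved \eqref{HD} for slightly perturbed $C^3$ half spaces \cite{GG4} and for all uniformly $C^3$ domains \cite{GG5}, in both cases for $n\ge3$. Theorem \ref{M} (i) contains these results and covers the case $n=2$, which is left open in \cite{GG5}.

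The closest results for rough boundaries concern $BMO$ without the seminorm $[\,\cdot\,]_b$. Dong, Yang and Yang \cite{DYY} proved the $BMO$ gradient estimate for the Neumann problem in bounded Lipschitz domains whose defining functions have gradients of mean oscillation $o(1/\log(1/r))$. They allow variable coefficients and some non-$C^1$ boundaries, so their theorem is not contained in ours. For the classes $C^{1,\omega}$ it gives the range $\omega(r)\log(1/r)\to0$. For the Dirichlet problem, Breit, Cianchi, Diening and Schwarzacher \cite{BCDS} had obtained the logarithmic condition with an unspecified small constant, and had shown by a planar example that some smallness is needed. Since Theorems \ref{M} and \ref{CV} apply equally to $BMO\cap L^2$, they identify the exact class of moduli for the Neumann estimate as well. The negative part of Theorem \ref{CV} contrasts with the $L^p$ theorem of Geng and Shen \cite{GS} and with Maz'ya's gradient bound \cite{Ma}, which hold in all bounded convex domains.

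The proof of Theorem \ref{M} goes as follows. Fix a boundary point and let $b(r)$ be a radially weighted mean of $Pv$ at scale $r$. Campanato's comparison method shows that the oscillation of $Pv$ stays bounded as long as $\omega(r)|b(r)|$ does. Testing with an explicit solenoidal field, we find that the tangential part $\beta$ of $b$ satisfies
\[
-r\frac{d}{dr}|\beta|\le\frac{\omega(4r)}{\pi}|\beta|+O(1)+\text{absorbable terms}.
\]
Integration leads to \eqref{A}. The underlying formula is two-sided, so it also yields the counterexamples. The idea of reducing boundary regularity to a differential equation for mean gradients is used by McOwen and Maz'ya \cite{MM} in their study of differentiability. In the plane, exponential factors like the one in \eqref{A} are familiar from Warschawski's work on conformal maps \cite{W}.

Section \ref{S2} derives the equation for $b$ and proves the positive parts of Theorems \ref{M} and \ref{CV} (ii). Section \ref{S3} contains the counterexamples. Theorem \ref{CR} is proved in Section \ref{S4} and is applied to convex planar domains in Section \ref{S5}.

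\section{Estimates near a boundary point}\label{S2}

\subsection{Preliminaries}

Write $\av{f}_D=(|f|^2)_D^{1/2}$. In a bounded Lipschitz domain, every $f\in BMO(\Omega)$ extends to $BMO(\R^n)$ with comparable seminorm \cite{J}. Together with the John--Nirenberg inequality this gives
\begin{equation}\label{JN}
\begin{gathered}
\av{f-f_{\Omega_r(x)}}_{\Omega_r(x)}\le C[f]_{BMO},\\
|f_{\Omega_r(x)}-f_{\Omega_s(y)}|\le C\big(1+\log(r/s)\big)[f]_{BMO}
\end{gathered}
\end{equation}
for $x,y\in\overline\Omega$ with $B_s(y)\subset B_r(x)$. The map $a\mapsto\int_\Omega|a\cdot\nabla d|\,dx$ is a norm on $\R^n$, because $d$ is positive in $\Omega$ and vanishes on $\Gamma$. Hence $\|v\|_{L^2}\le C([v]_{BMO}+[\nabla d\cdot v]_b)$ in such a domain.

In a possibly unbounded $C^{1,\omega}$ domain, \eqref{JN} holds with $C=C(n)$ for $x\in\Gamma$ and $r<r_0/8$. To see this, apply the extension theorem to $\{|x'|<r,\ 0<x_n-h(x')<2r\}$ and rescale.

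If $w\in L^2_\sigma$, $a\in\R^n$ and $\zeta\in C^1_c(B_r(z))$, then $\int_\Omega w\cdot\nabla\zeta\,dx=0$. Therefore
\begin{equation}\label{flux}
\Big|\int_\Gamma\zeta\,a\cdot\nn\dH\Big|\le\|\nabla\zeta\|_{L^\infty}\int_{\Omega_r(z)}|w-a|\,dx .
\end{equation}

For the rest of this section $\Omega$ is a $C^{1,\omega}$ domain. We use the chart \eqref{chart} at an arbitrary $z\in\Gamma$ and write
\[
\Omega_r=\Omega_r(0),\qquad \eps=\eps(r)=\omega(4r),\qquad \dot f=-r\frac{df}{dr}.
\]
We always take $r\le r_*$, where $r_*<\min(r_0/8,1/12)$ is small, depends only on $n,\omega,r_0$, and satisfies $\eps(r_*)\le1/10$. On the graph, $\nn\dH=(\nabla h,-1)\,dx'$. Since $|\nn+e_n|\le\eps$ over $\{|x'|\le r\}$, we have $|\nabla h-\nn'|\le C\eps^3$ there. Thus, for $|x'|,|y'|\le r$,
\begin{equation}\label{geo}
|\nabla h(x')|\le2\eps,\quad |h(x')|\le2\eps|x'|,\quad |\nabla h(x')-\nabla h(y')|\le\eps+C\eps^2 .
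\end{equation}

Fix a radial $\varphi\in C_c^\infty(B_{1/2})$ with $\varphi\ge0$ and $\int\varphi=2$, and put $\varphi_r=r^{-n}\varphi(\cdot/r)$. Let $e$ be a unit vector orthogonal to $e_n$. Polar coordinates in the plane spanned by $e$ and $e_n$ give
\begin{equation}\label{pi}
\int_{\R^{n-1}}|e\cdot x'|\,\varphi_r(x',0)\,dx'=\frac1\pi\int_{\R^n}\varphi_r\,dx=\frac2\pi .
\end{equation}
This is the source of the constant in \eqref{A}.

Let $v\in BMO\cap L^2$ and $w=Pv=v-\nabla q$. Define
\[
m(r)=\int_\Omega\varphi_r\,dx,\qquad b(r)=\frac1{m(r)}\int_\Omega\varphi_rw\,dx,\qquad X(r)=\av{w-b(r)}_{\Omega_r},
\]
and write $b=\beta+b_ne_n$ with $\beta\perp e_n$. By \eqref{geo}, $m=1+O(\eps)$, and we may assume $m\ge1/2$. Note that $X(r)\le C\av{w-a}_{\Omega_r}$ for every $a\in\R^n$.

\subsection{An equation for the mean value}

\begin{lemma}\label{MF}
Let $e\perp e_n$ be a unit vector and set
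\[
\sigma_r=\big((n-1)\varphi_r+x\cdot\nabla\varphi_r\big)e-(e\cdot x)\nabla\varphi_r .
\]
Then, for every $a\in\R^n$,
\[
m\,e\cdot\dot b=-\int_\Gamma(e\cdot x)\varphi_r\,b\cdot\nn\dH+\int_\Omega\sigma_r\cdot(v-a)\,dx+R,
\]
where $|R|\le C\eps\big(X+\av{v-a}_{\Omega_r}\big)$.
\end{lemma}

\begin{proof}
We have $\dot\varphi_r=\operatorname{div}(x\varphi_r)$ and $\dot\varphi_re=\nabla((e\cdot x)\varphi_r)+\sigma_r$. Since $w\in L^2_\sigma$,
\[
m\,e\cdot\dot b=\int_\Omega\dot\varphi_r\,e\cdot(w-b)\,dx
=-\int_\Gamma(e\cdot x)\varphi_r\,b\cdot\nn\dH+\int_\Omega\sigma_r\cdot(w-b)\,dx .
\]
As $\varphi$ is radial, $x\varphi_r=\nabla U$ for some $U$. Hence $\sigma_r=e\Delta U-\nabla\partial_eU$ is divergence free. Moreover, $\nabla\varphi_r$ is parallel to $x$. On $\Gamma\cap B_r$ we have $|e\cdot\nn|\le\eps$ and $|x\cdot\nn|\le C\eps|x|$, so $|\sigma_r\cdot\nn|\le C\eps r^{-n}$ there.

Write $w-b=v-a+\nabla u$, where $u$ has mean zero on
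\[
Q=\{|x'|<r/2,\ 0<x_n-h(x')<2r/3\},\qquad \Omega_{r/2}\subset Q\subset\Omega_r .
\]
Then $R=\int_\Omega\sigma_r\cdot\nabla u\,dx=\int_\Gamma(\sigma_r\cdot\nn)u\dH$. The trace and Poincar\'e inequalities in $Q$ give $|R|\le C\eps r^{-n}\int_Q|\nabla u|\,dx$, which proves the lemma.
\end{proof}

\begin{lemma}\label{ODE}
Let $\lambda=0$ if $\Omega$ is convex and $\lambda=1/\pi$ otherwise. Then
\begin{align}
|b_n|&\le C(X+\eps|\beta|),\label{bn}\\
-r\frac{d}{dr}|\beta|&\le(\lambda\eps+C\eps^2)|\beta|+C\big([v]_{BMO}+\eps X\big)\quad\text{for a.e. }r.\label{beta}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{flux} with $\zeta=r\varphi_r$ and $a=b$. Since $\int_\Gamma\zeta\dH\ge c>0$ and $|b\cdot\nn+b_n|\le\eps|b|$, we get $|b_n|\le CX+\eps|b|$. This gives \eqref{bn}.

The function $|\beta|$ is locally Lipschitz, and its derivative vanishes a.e.\ on its zero set. At a radius where $\beta\neq0$, use Lemma \ref{MF} with $e=\beta/|\beta|$ and $a=v_{\Omega_r}$. The volume integral is $O([v]_{BMO})$ by \eqref{JN}. The boundary integral equals
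\[
\int(e\cdot x')\,\varphi_r(x',h(x'))\,\big(|\beta|\,\partial_eh-b_n\big)\,dx' .
\]
Replacing $\varphi_r(x',h(x'))$ by $\varphi_r(x',0)$ changes it by at most $C\eps(\eps|\beta|+|b_n|)$. After this replacement the term with $b_n$ vanishes by oddness. With the reflection $\bar x'=x'-2(e\cdot x')e$, what remains is $|\beta|I$, where
\[
I=\frac12\int(e\cdot x')\,\varphi_r(x',0)\,\big(\partial_eh(x')-\partial_eh(\bar x')\big)\,dx' .
\]
By \eqref{geo} and \eqref{pi}, $|I|\le\eps/\pi+C\eps^2$. If $h$ is convex, then $I\ge0$. Now \eqref{beta} follows from \eqref{bn} and $m=1+O(\eps)$.
\end{proof}

\subsection{Decay of the oscillation}

\begin{lemma}\label{DEC}
There is $\theta=\theta(n)\in(0,1/8)$ such that, if $r_*$ is small enough,
\[
X(\theta r)\le\tfrac12X(r)+C\big([v]_{BMO}+\eps(r)|\beta(r)|\big).
\]
\end{lemma}

\begin{proof}
Write $w=f+\nabla u$ with $f=v-v_{\Omega_r}$, and put $T=[v]_{BMO}+\eps(X+|\beta|)$. The map $\Phi(y)=(y',y_n+h(y'))$ has Jacobian one and sends the half ball $B^+=B_{r/2}\cap\{y_n>0\}$ into $\Omega_r$. Set $\hat u=u\circ\Phi$ and $\hat w=(D\Phi)^{-1}(w\circ\Phi)$. By \eqref{JN}, \eqref{geo} and \eqref{bn},
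\[
\av{\nabla\hat u-\hat w}_{B^+}+\av{\nabla\hat u-w\circ\Phi}_{B^+}\le CT .
\]
Let $V$ be the space of functions in $H^1(B^+)$ that vanish on the spherical part of $\partial B^+$. The field $\hat w$ is orthogonal to $\nabla V$. Let $\nabla u_1$ be the orthogonal projection of $\nabla\hat u-\hat w$ onto $\nabla V$, and put $u_2=\hat u-u_1$. Then $\nabla u_2$ is orthogonal to $\nabla V$, and $\av{w\circ\Phi-\nabla u_2}_{B^+}\le CT$.

It follows that the even extension of $u_2-\beta\cdot y$ is harmonic in $B_{r/2}$. Also $\av{\nabla u_2-\beta}_{B^+}\le C(X+T)$ by \eqref{bn}. Interior estimates give
\[
|\nabla u_2-\nabla u_2(0)|\le C\theta(X+T)\quad\text{in }B^+\cap B_{2\theta r}.
\]
Since $\Omega_{\theta r}\subset\Phi(B^+\cap B_{2\theta r})$, we obtain $X(\theta r)\le C\theta X(r)+C\theta^{-n/2}T$. Choose $\theta$ with $C\theta\le1/4$, and then $r_*$ with $C\theta^{-n/2}\eps(r_*)\le1/4$.
\end{proof}

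The same comparison in a full ball $B_s(y)\subset\Omega$ needs no flattening. For $X_y(s)=\av{w-w_{B_s(y)}}_{B_s(y)}$ it gives
\begin{equation}\label{int}
X_y(\theta s)\le\tfrac12X_y(s)+C[v]_{BMO}.
\end{equation}

\subsection{The $vBMO$ estimate}

\begin{proof}[Proof of Theorem \ref{M} (i) and of the first assertion of Theorem \ref{CV} (ii)]
Normalize $[v]_{BMO}+\|v\|_{L^2}\le1$, so that $\|w\|_{L^2}\le1$. With $\lambda$ as in Lemma \ref{ODE}, put $G(r,s)=\exp\big(\lambda\int_r^s\eps(\tau)\,d\tau/\tau\big)$. Under either hypothesis,
\begin{equation}\label{AA}
\eps(r)\int_r^{1/4}G(r,s)\frac{ds}s\le C\qquad(0<r<1/4).
\end{equation}
In particular $\eps(r)\log(1/(4r))\le C$, so $\int_0^{r_*}\eps^2\,dr/r\le C$.

Let $r_1\le r_*$ be chosen below. Until then, the constants $C$ do not depend on $r_1$. The $L^2$ bound gives $X+|b|\le A:=Cr_1^{-n/2}$ on $[\theta r_1,r_1]$, and $S(r)=\sup_{[r,r_1]}X$ is finite for each $r>0$. By \eqref{beta} and Gronwall's inequality,
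\[
|\beta(r)|\le CA\,G(r,r_1)+C\big(1+\eps(r_1)S(r)\big)\int_r^{r_1}G(r,s)\frac{ds}s .
\]
Since $r_1<1/12$, we have $G(r,r_1)\le\int_{r_1}^{1/4}G(r,s)\,ds/s$. So \eqref{AA} yields
\[
\eps(r)|\beta(r)|\le C\big(A+1+\eps(r_1)S(r)\big).
\]
Insert this in Lemma \ref{DEC} and use that $S$ is nonincreasing. The result is
\[
S(r)\le\tfrac12S(r)+C\big(A+1+\eps(r_1)S(r)\big).
\]
Now fix $r_1$ with $C\eps(r_1)\le1/4$. Together with \eqref{bn} we get
\begin{equation}\label{key}
X(r)+\eps(r)|b(r)|+|b_n(r)|\le C\qquad(0<r\le r_1),
\end{equation}
uniformly in the boundary point.

For a.e.\ $x\in\Omega_r$ we have $\nabla d(x)=-\nn(\bar x)$, where $\bar x\in\Gamma\cap B_{2r}$ is the point of $\Gamma$ nearest to $x$. Hence $|\nabla d\cdot w|\le|w-b|+|b_n|+\eps|b|$ in $\Omega_r$. Thus \eqref{key} bounds $r^{-n}\int_{\Omega_r}|\nabla d\cdot w|\,dx$ for $r\le r_1$. The $L^2$ bound handles $r>r_1$.

Finally let $y\in\Omega$ and $\rho=\min(d(y),r_1/2)$. If $\rho=d(y)$, then $X_y(\rho)\le C$ by \eqref{key} at a nearest boundary point. If $r_1/2\le s\le d(y)$, then $X_y(s)\le C$ by the $L^2$ bound. Iterating \eqref{int} from $s=\rho$ bounds $X_y(s)$ for all $s\le\rho$. This proves \eqref{EST}.
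\end{proof}

\section{Counterexamples}\label{S3}

\subsection{A field that drives the mean value}

Both counterexamples rest on the next lemma. We keep the notation of Section \ref{S2}. In this section $\eps(r)\to0$ is formed with any modulus of the normal of the domain at hand.

\begin{lemma}\label{DR}
Let $\Omega$ be a bounded $C^1$ domain given near $0$ by \eqref{chart}, with $h$ even in $x_1$. Assume that $P$ maps $L^\infty$ into $BMO$. Put $\gamma=(n-1)/n$ and
\[
\kappa(r)=-\frac1{m(r)}\int x_1\,\varphi_r(x',h(x'))\,\partial_1h(x')\,dx' .
\]
There is $C$ such that for every $\rho\le r_*$ some $w\in L^2_\sigma$ satisfies $[w]_{BMO}\le C$, $|b(\rho)|\le C$ and
\[
|\kappa b_1|\le C,\qquad |\dot b_1-\kappa b_1-\gamma|\le C\eps(r)\qquad(0<r\le\rho).
\]
\end{lemma}

\begin{proof}
Let $v=1_{B_\rho}\,x_1x/|x|^2$ and $w=Pv$. By the closed graph theorem, $[w]_{BMO}\le C$ independently of $\rho$. Hence $X\le C$. Since $\|w\|_{L^2}\le C\rho^{n/2}$, we also have $|b(\rho)|\le C$.

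Apply Lemma \ref{MF} with $e=e_1$ and $a=0$. As $h$ is even in $x_1$, only the term $b_1\partial_1h$ contributes to the boundary integral. So the first term on the right is $m\kappa b_1$, and it is bounded by \eqref{flux}. For $r\le\rho$ we have $\sigma_r\cdot v=(n-1)\varphi_rx_1^2/|x|^2$. The integral of this function over $\{x_n>0\}$ is $\gamma$, and its integral over $\Omega$ is $\gamma+O(\eps)$. Dividing by $m$ completes the proof.
\end{proof}

\subsection{A reentrant edge}

\begin{proof}[Proof of Theorem \ref{M} (ii)]
Let $h_0(s)=-\frac12\int_0^{|s|}\omega$. Since $\omega$ is subadditive and nondecreasing, $|h_0'(s)-h_0'(t)|\le\omega(|s-t|)$. Take a smooth bounded domain that coincides with $\{x_n>0\}$ in $B_1$. Replace its flat boundary piece by the graph of $h(x')=\chi(x')h_0(x_1)$, where $0\le\chi\le1$ is a smooth cut-off function with small support and $\chi=1$ near $0$. Call the result $\Omega$.

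The map $p\mapsto(p,-1)/\sqrt{1+|p|^2}$ is $1$-Lipschitz. Therefore $|\nn(x)-\nn(y)|\le\omega(t)+Ct$ when $t=|x-y|$ is small. The slope of $\omega$ is bounded below by a positive constant near $0$, so $\omega(t)+Ct\le\omega(Mt)$ for a large $M$ and all small $t$. Thus $M\Omega$ is a $C^{1,\omega}$ domain. The property $P(L^\infty)\subset BMO$ is invariant under dilations. It therefore suffices to show that this property of $\Omega$ implies \eqref{A}.

Put
\[
\kappa_0(r)=\frac12\int|y_1|\,\varphi(y',0)\,\omega(r|y_1|)\,dy' .
\]
Concavity gives $c\,\omega(r)\le\kappa_0(r)\le\omega(r)$. For small $r$, \eqref{geo} gives $|\kappa-\kappa_0|\le C\eps\kappa_0$. Hence, for small $\rho$, Lemma \ref{DR} provides $b_1$ with
\[
|b_1(\rho)|\le C_0,\qquad \kappa_0|b_1|\le C,\qquad \dot b_1\ge\kappa_0b_1+\gamma/2\quad\text{on }(0,\rho],
\]
where $C_0$ is independent of $\rho$. Fix $\rho$ so small that also $C_0\kappa_0(\rho)\le\gamma/4$. Then $Y=b_1+C_0$ satisfies $Y(\rho)\ge0$ and $\dot Y\ge\kappa_0Y+\gamma/4$. Consequently
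\begin{equation}\label{low}
C\ge\omega(r)Y(r)\ge\frac\gamma4\,\omega(r)\int_r^\rho\exp\Big(\int_r^s\kappa_0(\tau)\frac{d\tau}\tau\Big)\frac{ds}s .
\end{equation}
For $0<t\le1$ and $r<s\le1$,
\[
\int_r^s\omega(t\tau)\frac{d\tau}\tau\ge\int_r^s\omega(\tau)\frac{d\tau}\tau-\omega(1)\log\frac1t .
\]
Take $t=|y_1|$ and integrate against $\frac12|y_1|\varphi(y',0)\,dy'$. By \eqref{pi},
\[
\int_r^s\kappa_0(\tau)\frac{d\tau}\tau\ge\frac1\pi\int_r^s\omega(\tau)\frac{d\tau}\tau-C .
\]
So \eqref{low} is \eqref{A} with the upper limit $1$ replaced by $\rho$. For $r<\rho/2$, the integral over $\rho<s<1$ in \eqref{A} is at most $C_\rho$ times the integral over $\rho/2<s<\rho$. Hence \eqref{A} holds.
\end{proof}

\subsection{A convex ridge}

In the next example the boundary bends in the $x_1$ direction only along a thin ridge. The ridge is too thin to stop the logarithmic growth of $b_1$, but this growth is visible in small balls centered on the ridge.

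\begin{proof}[Proof of the second assertion of Theorem \ref{CV} (ii)]
\emph{Step 1: the domain.} Since \eqref{L} fails, $\omega(r)/r\to\infty$ as $r\to0$, and there are $t_j\to0$ with $\omega(t_j)\log(1/t_j)\ge4^j$. Define the moduli
\[
\omega_1(r)=\sum_{j\ge1}2^{-j}\omega(t_j)\min(1,r/t_j),\qquad \omega_2=\omega .
\]
The $j$-th term is at most $2^{-j}\omega(r)$ and is $o(\omega(r))$ as $r\to0$. Thus $\omega_1\le\omega$ and $\omega_1=o(\omega)$, while
\begin{equation}\label{unb}
\omega_1(t_j)\log(1/t_j)\ge2^j .
\end{equation}
Let $k_i(s)=\int_0^{|s|}\omega_i$. For $s>0$ and $0\le t\le1$,
\begin{equation}\label{kk}
\tfrac12s\,\omega_i(s)\le k_i(s)\le s\,\omega_i(s),\qquad t^2k_i(s)\le k_i(ts)\le t\,k_i(s).
\end{equation}
Put $k(x')=(k_1(x_1),k_2(x_2))$; here we use $n\ge3$. The function $|k|$ is convex and differentiable. Its derivatives are $\partial_i|k|=k_i'k_i/|k|$ for $i=1,2$, where $k_i/|k|$ is read as $0$ if $k=0$.

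We claim that $\big|\nabla|k|(x')-\nabla|k|(y')\big|\le C\omega(s)$, where $s=|x'-y'|$. Note first that $|k_i'(x_i)-k_i'(y_i)|\le2\omega(s)$. Let $p=\max_i\omega_i(|x_i|)$, attained at $i=l$. If $p\le\omega(s)$, both gradients are $O(\omega(s))$. Otherwise $|x_l|>s$, $|k(x')-k(y')|\le4sp$ and $|k(x')|\ge p|x_l|/2$. Then the values of $k/|k|$ at $x'$ and $y'$ differ by at most $16s/|x_l|$. The claim follows because $ps/|x_l|\le\omega(|x_l|)s/|x_l|\le\omega(s)$.

For $\mu\in(0,1]$ set
\[
h=\mu|k|,\qquad F(x)=h(x')-x_n+(|x|-1)_+^2,\qquad \Omega=\{F<0\}.
\]
Then $\Omega$ is convex, lies in $B_3$, and coincides with $\{x_n>h\}$ in $B_1$. Since $F(e_n/2)=-1/2$, convexity gives $|\nabla F|\ge1/7$ on $\Gamma$. Hence
\[
|\nn(x)-\nn(y)|\le C\mu\,\omega(|x-y|)+C|x-y|
\]
with $C$ independent of $\mu$. Fix $\mu$ with $C\mu\le1/2$. Then $\Omega$ is a $C^{1,\omega}$ domain. Suppose that $P(L^\infty)\subset BMO$, and take $w$ from Lemma \ref{DR} for some fixed $\rho$.

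\emph{Step 2: a bound for $b_1$.} Let $\delta=\delta(r)=k_1(r)/k_2(r)$, which tends to $0$ with $r$. Define $\ell>0$ by $k_2(\ell)=k_1(r)$. By \eqref{kk}, $\delta\le\ell/r\le\delta^{1/2}$. Let $z\in\Gamma$ be the point of the graph above $z'=(r,0,\dots,0)$. Uniformly for $|y'|\le1$, as $r\to0$,
\begin{equation}\label{ridge}
\partial_1h(z'+\ell y')=\mu\,\omega_1(r)\Big(\big(1+J(y_2)^2\big)^{-1/2}+o(1)\Big),
\end{equation}
where $J(y_2)=k_2(\ell y_2)/k_2(\ell)$ lies between $y_2^2$ and $|y_2|$.

Fix smooth probability densities $\zeta_+,\zeta_-$ on $\R^{n-1}$, even in $y_2$ and supported in $\{|y'|<1/2\}$. We take $\zeta_+$ supported in $\{|y_2|<1/20\}$ and $\zeta_-$ supported in $\{|y_2|>1/3\}$. For $\zeta=\zeta_+-\zeta_-$ and small $r$, \eqref{ridge} gives
\[
\int\zeta(y')\,\partial_1h(z'+\ell y')\,dy'\ge c\,\omega_1(r).
\]
Let $\chi\in C_c^1(-1/2,1/2)$ equal $1$ on $[-1/4,1/4]$. Apply \eqref{flux} in $B_\ell(z)$ with $a=w_{\Omega_\ell(z)}$ and the test function $\ell\,\zeta((x'-z')/\ell)\,\chi((x_n-z_n)/\ell)$. Since $\nabla h$ is small near $0$, we get
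\[
\Big|\int\zeta(y')\big(a'\cdot\nabla h(z'+\ell y')-a_n\big)\,dy'\Big|\le C .
\]
Now $\int\zeta=0$, $\partial_2h$ is odd in $x_2$, and $h$ depends only on $x_1,x_2$. So only $a_1$ contributes, and $\omega_1(r)|a_1|\le C$. By \eqref{JN}, $|a-b(r)|\le C(1+\log(1/\delta))$. By \eqref{kk}, $\omega_1(r)\le2\delta\,\omega(r)$. Therefore
\begin{equation}\label{b1}
\omega_1(r)|b_1(r)|\le C\qquad\text{for small }r.
\end{equation}

\emph{Step 3: the growth of $b_1$.} For $|x'|\le r$, \eqref{kk} gives
\[
|\partial_1h(x')|\le\omega_1(r)\Big(\frac{k_1(r)}{k_2(x_2)}\Big)^{1/4}\le\omega_1(r)\,\delta^{1/4}\Big(\frac r{|x_2|}\Big)^{1/2}.
\]
Hence $|\kappa(r)|\le C\omega_1(r)\delta^{1/4}$, and $\kappa b_1\to0$ by \eqref{b1}. Lemma \ref{DR} now shows that $\dot b_1\to\gamma$, so $b_1(r)/\log(1/r)\to\gamma>0$. With \eqref{b1}, this contradicts \eqref{unb}.
\end{proof}

\section{Lipschitz domains}\label{S4}

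In this section $\Omega$ is a bounded Lipschitz domain, and constants may depend on $\Omega$. We use two standard facts.

First, let $q\in H^1(\Omega)$ satisfy $\int_\Omega\nabla q\cdot\nabla\zeta\,dx=0$ for all $\zeta\in C_c^1(B_{2s}(x))$, where $x\in\overline\Omega$. Then
\begin{equation}\label{RH}
\av{\nabla q}_{\Omega_s(x)}\le C\big(|\nabla q|\big)_{\Omega_{2s}(x)} .
\end{equation}
This follows by flattening and even reflection from Caccioppoli's inequality, the local boundedness of solutions, Poincar\'e's inequality and a covering argument.

Second, there are $d_0>0$ and $c_0\in(0,1]$ such that each $y\in\Omega$ with $d(y)<d_0$ has a unit vector $\nu$ with
\begin{equation}\label{cone}
\nu\cdot\nabla d\ge c_0\quad\text{a.e. in }B_{d(y)}(y).
\end{equation}
Indeed, a Lipschitz epigraph is invariant under addition of a cone with vertical axis $\nu$, so $d(x+s\nu)\ge d(x)+c_0s$ locally.

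\subsection{A duality estimate}

Put $K_{y,e}=P(e\,1_{B^y})/|B^y|$. Then
\begin{equation}\label{dual}
e\cdot(Pv)_{B^y}=\int_\Omega K_{y,e}\cdot v\,dx,\qquad \|K_{y,e}\|_{L^2}\le|e|\,|B^y|^{-1/2}.
\end{equation}
Outside $B^y$, the Newtonian potential of $1_{B^y}/|B^y|$ is $E(\cdot-y)$. Hence $K_{y,e}=-\nabla N_{y,e}$ in $\Omega\setminus B^y$.

\begin{lemma}\label{DU}
For $v\in BMO(\Omega)^n$, $y\in\Omega$ and $e\in\R^n$,
\[
|e\cdot(Pv)_{B^y}|\le C\big(|e|+\Lambda(y,e)\big)[v]_{BMO}.
\]
\end{lemma}

\begin{proof}
Let $s_j=2^jd(y)$ and $D_j=\Omega_{s_j}(y)$, stopping at the first $j$ with $s_j\ge\operatorname{diam}\Omega$. Put $A_0=D_0$ and $A_j=D_j\setminus D_{j-1}$. Let $a(s)$ be the piecewise linear function with $a(s_j)=v_{D_j}$ that is constant on $[0,s_0]$. By \eqref{JN}, $|a'(s)|\le C[v]_{BMO}/s$. The Lipschitz function $\zeta(x)=a(|x-y|)\cdot(x-y)$ therefore satisfies
\[
\|v-\nabla\zeta\|_{L^2(A_j)}\le Cs_j^{n/2}[v]_{BMO}.
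\]
Since $K_{y,e}\in L^2_\sigma$, we may replace $v$ by $v-\nabla\zeta$ in the integral in \eqref{dual}. This gives
\[
|e\cdot(Pv)_{B^y}|\le C[v]_{BMO}\sum_js_j^{n/2}\|K_{y,e}\|_{L^2(A_j)} .
\]
The term with $j=0$ is at most $C|e|$. For $j\ge1$, cover $A_j$ by a bounded number of balls of radius $s_j/16$ centered in $A_j$. Their doubles lie in the annulus $\{3s_j/8<|x-y|<9s_j/8\}$. These annuli miss $B^y$ and have bounded overlap. By \eqref{RH}, the sum over $j\ge1$ is at most $C\Lambda(y,e)$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{CR}]
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are immediate.

(b)$\Rightarrow$(c). Fix $y$, and let $Z\subset\R^n$ be the closure of the set of vectors $(Pv)_{B^y}$ with $|v|\le1$. If $|v|\le1$, $w=Pv$ and $a=w_{B^y}$, then
\[
\big(|a\cdot\nabla d|\big)_{B^y}\le[w]_{BMO}+C[w\cdot\nabla d]_b\le C .
\]
So this bound holds for all $a\in Z$. Among the bases of $\operatorname{span}Z$ contained in the compact set $Z$, choose one, $\{a_i\}$, spanning a parallelepiped of maximal volume. By Cramer's rule, every element of $Z$ is a combination of the $a_i$ with coefficients in $[-1,1]$. By \eqref{dual},
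\[
\Lambda(y,e)\le\|K_{y,e}\|_{L^1}=\max_{a\in Z}|a\cdot e|\le\sum_i|a_i\cdot e| .
\]
Set $e=\nabla d(x)$ and average over $B^y$ to get (c).

(c)$\Rightarrow$(d). Constant fields are gradients, so we may assume $v_\Omega=0$ and $[v]_{BMO}\le1$. Jones' extension, multiplied by a fixed cut-off function, gives an extension $\tilde v$ with $[\tilde v]_{BMO(\R^n)}+\|\tilde v\|_{L^2}\le C$. Let $w_0$ be the Helmholtz projection of $\tilde v$ in $\R^n$. It obeys the same bound, since Riesz transforms are bounded in $L^2$ and in $BMO$ \cite{FS}. In $\Omega$ we have
\[
w:=Pv=w_0+\nabla u,\qquad \Delta u=0,\qquad \|\nabla u\|_{L^2(\Omega)}\le C .
\]
We claim that $W(y)=d(y)|\nabla^2u(y)|$ is bounded. This is clear where $d(y)\ge d_0$.

Let $r=d(y)<d_0$, $t=c_0r/40$ and $\tilde d(x)=d_{B_t(x)}$. The function $\tilde d$ is $C^1$ near $\overline{B_{r/10}(y)}$. There it satisfies $|\tilde d-d|\le t$ and, by \eqref{cone}, $\nu\cdot\nabla\tilde d\ge c_0$. Its maximum over this closed ball is thus attained at a point $y^*$ of the sphere. The vector $e=\nabla\tilde d(y^*)=(\nabla d)_{B_t(y^*)}$ is parallel to $y^*-y$, and $c_0\le|e|\le1$. Also
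\begin{equation}\label{up}
d(y^*)\ge d(y+r\nu/10)-2t\ge(1+c_0/20)\,r .
\end{equation}
If $x\in B_{r/5}(y)$, then $B_t(y^*)\subset B^x\subset B_r(y)$. Since $\Lambda(x,\cdot)$ is a seminorm, (c) gives
\[
\Lambda(x,e)\le\big(\Lambda(x,\nabla d)\big)_{B_t(y^*)}\le C .
\]
By Lemma \ref{DU} and the mean value property, $|e\cdot(w_0)_{B^x}+\partial_eu(x)|\le C$. Moreover $|(w_0)_{B^x}-(w_0)_{B_r(y)}|\le C$. So the harmonic function $\partial_eu$ has oscillation at most $C$ in $B_{r/5}(y)$, and $|\partial_e\nabla^2u|\le Cr^{-2}$ in $B_{r/10}(y)$. Integrating along the segment from $y$ to $y^*$ and using \eqref{up}, we obtain
\[
W(y)\le C+(1+c_0/20)^{-1}W(y^*).
\]
By \eqref{up}, the iteration $y\mapsto y^*$ reaches $\{d\ge d_0\}$ after finitely many steps. Summing a geometric series proves the claim.

On a ball $B_s(x_0)\subset\Omega$ the claim gives
\[
|\nabla u(x)-\nabla u(x_0)|\le C\log\frac{s}{s-|x-x_0|},
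\]
and the right side has bounded mean. Hence $[w]_{BMO}\le C$. By Lemma \ref{DU} and (c),
\[
\big(|w\cdot\nabla d|\big)_{B^y}\le[w]_{BMO}+\big(|w_{B^y}\cdot\nabla d|\big)_{B^y}\le C\qquad(y\in\Omega).
\]
For $z\in\Gamma$, Vitali's lemma covers $\Omega_r(z)$ by balls $B^{y_i}$ with $\sum_i|B^{y_i}|\le Cr^n$. Therefore $[w\cdot\nabla d]_b\le C$.
\end{proof}

\section{Convex domains in the plane}\label{S5}

We verify condition (c) of Theorem \ref{CR} by conformal mapping. Let $D$ be the unit disc of $\mathbf{C}=\R^2$. Let $G$ map $D$ conformally onto a bounded convex domain, with $G(0)=0$ and $G'(0)=1$. We recall the following classical facts; see \cite[Chapters 1 and 2]{Du}. The map $G$ is continuous on $\overline D$, the domains $G(sD)$ are convex, and $|G(s\xi)|$ increases with $s\in[0,1]$ for $|\xi|=1$. Moreover, the Herglotz representation of $1+\zeta G''/G'$ gives
\begin{equation}\label{her}
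G'(\zeta)=\exp\Big(-2\int_{\partial D}\log(1-\zeta\bar\xi)\,d\mu(\xi)\Big)
\end{equation}
with a probability measure $\mu$.

\subsection{An integral estimate for convex maps}

\begin{lemma}\label{CM}
Suppose that there is $\xi_*\in\partial D$ such that $|G(\xi_*)|\le2$ and $G(D)$ has exactly one supporting line at $G(\xi_*)$, with exterior normal $-1$. Then
\[
\int_D|1-\zeta|\,|G'(\zeta)|\,dA(\zeta)\le C
\]
with an absolute constant $C$, where $dA$ is area measure.
\end{lemma}

\begin{proof}
Let $\xi_0$ minimize $\eta\mapsto\int|\xi-\eta|\,d\mu(\xi)$ on $\partial D$, and let $\delta$ be the minimum. It suffices to prove
\begin{equation}\label{two}
|1-\xi_0|\le C\delta,\qquad \int_D\big(|\zeta-\xi_0|+\delta\big)|G'|\,dA\le C .
\end{equation}

For the first inequality we may assume that $\delta$ is small. By \eqref{her}, $G(\zeta)=\zeta/(1-\zeta\bar\xi_0)+O(\delta)$ for $|\zeta|\le7/8$. If $|\xi_*-\xi_0|\le1/8$, this would give
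\[
|G(\xi_*)|\ge|G(7\xi_*/8)|\ge7/2-C\delta>2 .
\]
Hence $|\xi_*-\xi_0|>1/8$. For $\zeta=s\xi_*$ with $15/16<s<1$ we then have $|\zeta-\xi_0|\ge1/16$. As the arguments below lie in $(-\pi/2,\pi/2)$,
\[
|\arg(1-\zeta\bar\xi)-\arg(1-\zeta\bar\xi_0)|\le C|\xi-\xi_0|\qquad(\xi\in\partial D).
\]
By \eqref{her}, the directions of $\xi_*G'(s\xi_*)$ and $\xi_*(1-s\xi_*\bar\xi_0)^{-2}$ differ by at most $C\delta$. The first is the exterior normal of $G(sD)$ at $G(s\xi_*)$. Its limit points as $s\to1$ are normals of supporting lines at $G(\xi_*)$, so it tends to $-1$. The second tends to $-\xi_0$, because
\[
\xi_*(1-\xi_*\bar\xi_0)^{-2}=-\xi_0|\xi_*-\xi_0|^{-2}.
\]
This proves $|1-\xi_0|\le C\delta$.

For the second inequality, let $\eta\in\mathbf{C}$, $s>0$ and $p=\mu(B_s(\eta))<1$. We first show that
\begin{equation}\label{disc}
\int_{D\cap B_{s/2}(\eta)}|G'|\,dA\le\frac\pi{1-p}.
\end{equation}
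If $p=0$, then $|G'|\le(2/s)^2$ on this set and \eqref{disc} is clear. If $p>0$, then \eqref{her} and Jensen's inequality give
\[
|G'(\zeta)|\le(2/s)^{2-2p}\,\frac1p\int_{B_s(\eta)}|\xi-\zeta|^{-2p}\,d\mu(\xi)
\]
on this set. Since $\int_{B_{s/2}(\eta)}|\xi-\zeta|^{-2p}\,dA\le\pi(s/2)^{2-2p}/(1-p)$, \eqref{disc} follows.

Next, if $\rho=|\eta-\xi_0|>0$, then $\mu(B_{\rho/10}(\eta))\le3/4$. Otherwise, replacing $\xi_0$ by a point of $\partial D\cap B_{\rho/10}(\eta)$ would change $\int|\xi-\xi_0|\,d\mu$ by at most
\[
-\tfrac34\cdot\tfrac7{10}\rho+\tfrac14\cdot\tfrac{11}{10}\rho<0,
\]
contrary to minimality. By \eqref{disc} and a covering argument, the integral of $|G'|$ over $D\cap\{s\le|\zeta-\xi_0|\le2s\}$ is therefore at most $C$ for every $s>0$. Summing over dyadic $s$ gives $\int_D|\zeta-\xi_0||G'|\,dA\le C$.

Finally put $M(s)=1-\mu(B_s(\xi_0))$, so that $\int_0^2M(s)\,ds=\delta$. Use \eqref{disc} on $B_{s/2}(\xi_0)$ and the bound for annuli outside this disc. We get
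\[
M(s)\int_D|G'|\,dA\le\pi+C\log(4/s)\qquad(0<s\le2).
\]
Integration in $s$ gives $\delta\int_D|G'|\,dA\le C$, which completes \eqref{two}.
\end{proof}

\subsection{The dipole potential}

\begin{proof}[Proof of Theorem \ref{CV} (i)]
A bounded convex domain is Lipschitz. Let $y\in\Omega$, and let $x\in B^y$ be a point where $d$ is differentiable. Then $e=\nabla d(x)=(x-z)/|x-z|$, where $z$ is the point of $\Gamma$ nearest to $x$, and $|z-y|\le2d(y)$. The disc $B_{d(x)}(x)\subset\Omega$ touches $\Gamma$ at $z$. So $\Omega$ has exactly one supporting line at $z$, and its exterior normal is $-e$.

Let $g:D\to\Omega$ be conformal with $g(0)=y$ and $g'(0)=ae$, $a>0$. By Schwarz's lemma and Koebe's theorem, $d(y)\le a\le4d(y)$. Thus $G=(g-y)/(ae)$ satisfies the hypothesis of Lemma \ref{CM}.

With $f=g^{-1}$ we have, up to a constant,
\[
N_{y,e}=\frac1{2\pi a}\operatorname{Re}\Big(\frac1f+f\Big).
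\]
Indeed, the right side has the singular part $(2\pi)^{-1}\operatorname{Re}\big(e/(\cdot-y)\big)=e\cdot\nabla_yE(\cdot-y)$. Also, $\operatorname{Re}(1/\zeta+\zeta)$ has zero normal derivative on $\partial D$, and the weak Neumann condition is conformally invariant.

The growth bound $|g(\zeta)-y|\le a|\zeta|(1-|\zeta|)^{-2}$ shows that $|f|\ge1/10$ outside $B^y$. Changing variables and using Lemma \ref{CM}, we obtain
\[
\Lambda(y,e)\le\frac1{2\pi}\int_{1/10\le|\zeta|<1}\frac{|1-\zeta^2|}{|\zeta|^2}\,|G'(\zeta)|\,dA\le C .
\]
Hence condition (c) of Theorem \ref{CR} holds, and \eqref{EST} and \eqref{HD} follow.
\end{proof}

\end{document}
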